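\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\title{\sc An Elementary Classification of Toric Fano $4$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof that there are $124$ smooth toric Fano
$4$-folds up to isomorphism, and we list them. This is Batyrev's classification,
with the one further variety found by Sato. The proof rests on the fact that
every lattice point has a unique shortest expression as a sum of vertices of a
Fano polyhedron. It needs no Mori theory, no earlier classification and no
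computer.
\end{abstract}

\tableofcontents

\section{Introduction}

By a toric Fano $d$-fold we mean a smooth complex projective toric variety of
dimension $d$ with ample anticanonical class. There are $5$ of them for $d=2$
and $18$ for $d=3$ \cite{B1,WW}. The main theorem of Batyrev's paper \cite{B3}
gives the number $123$ for $d=4$. This number is one too small: Sato
\cite[Example 4.7]{S} found a further variety and showed that the correct number
is $124$. We prove the theorem in this corrected form.

The problem is combinatorial. Up to equivariant isomorphism, toric Fano
$d$-folds correspond bijectively to the Fano polyhedra of Definition \ref{fano},
the fan being formed by the cones over the faces \cite[\S2.3]{Oda}. Biregular
isomorphism gives the same classes. Indeed, the automorphism group of a Fano
manifold is linear algebraic, a torus acting faithfully with a dense orbit is a
maximal torus in it, and maximal tori are conjugate \cite[11.3]{Bo}.

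The known proofs are of three kinds. Batyrev uses toric Mori theory, the
classifications for Picard numbers $2$ and $3$ \cite{Kl,B2}, the classification
of centrally symmetric Fano polyhedra \cite{VK,Ew}, and the list of the $37$
simplicial $4$-polytopes with $8$ vertices \cite{GS}. Sato shows that a toric
Fano $4$-fold is pseudo-symmetric or is linked to $\PP^4$ by blow-ups and
blow-downs through toric Fano $4$-folds, and obtains the list by carrying out
these operations. Kreuzer and Nill \cite{KN} and \O bro \cite{Ob} give
algorithms which are run on a computer.

The proof below uses only elementary facts about convex polytopes. It divides
the polyhedra into four classes:
\[ 124=42+13+61+8. \]
In the first class the primitive collections are disjoint. In the second there
is a \emph{square facet}, and we show that all remaining vertices lie on five
parallel lines. In the third there are four vertices $x,-x,y,x+y$, and the
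vertices outside their plane form the link of one edge. In the fourth, a
suitable projection to a plane sends three vertices to the origin and all others
to the corners of a triangle. Each class is then described by a few parameters,
which are counted by hand.

Several tools are known, and we reprove them for completeness. Primitive
collections, the structure of split polyhedra and the existence of a primitive
collection with sum zero are due to Batyrev \cite{B2}. Projection along a
vertex, the content of Lemma \ref{dich} and the edge count in Lemma \ref{girth}
come from \cite{B3}. Lemma \ref{nb} is in \cite[\S2]{Ob}, in part after
\cite{D,N}, and Corollary \ref{swap} is a special case of a theorem of Reid
\cite{R}. The results of \S2.3 are due to Casagrande \cite{C}; see also \cite{N}
and the elementary treatment in \cite{T}. Her structure theorem in \cite{C} is
the closest earlier work, and it contains the bundle structures that appear in
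\S3.3. The use of a shortest relation with sum zero in \S3.4 follows
\cite{CFH,BW,A}, where such relations serve to bound the Picard number and to
obtain partial classifications. What we add is mainly Lemmas \ref{five} and
\ref{triangle}, and the arrangement which makes these tools suffice.

\section{Fano polyhedra of dimension $d$}

\subsection{Reduced words}

\begin{dfn}\label{fano}
Let $N\cong\Z^d$. A convex polytope $P\subset N\otimes\R$ with $0$ in its
interior is a {\bf Fano polyhedron} if the vertices of each facet form a basis
of $N$. Isomorphisms of Fano polyhedra are those induced by isomorphisms of
lattices.
\end{dfn}

We write $V$ for the set of vertices, put $n=\#V$, and identify proper faces
with their vertex sets. Any other subset of $V$ is a {\bf non-face}. The minimal
non-faces are the {\bf primitive collections}. For a facet $F$, let $u_F$ be the
linear form equal to $1$ on $F$. We call $u_F(v)$ the {\bf level} of $v$.
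Vertices outside $F$ have integral level $\le0$.

\begin{dfn}
A {\bf word} is an unordered formal sum of vertices, its {\bf letters}, with
repetitions allowed. It has a length, and a value in $N$. A word is
{\bf reduced} if its letters form a face. The empty word is reduced.
\end{dfn}

\begin{lem}\label{word}
Each $\nu\in N$ is the value of exactly one reduced word. Every other word with
value $\nu$ is strictly longer.
\end{lem}

\begin{proof}
The point $\nu$ lies in the cone over a facet, which is a basis, so a reduced
word exists. Take any reduced word for $\nu$ and a facet $F$ containing its
letters. Its length is $u_F(\nu)$. Every word with value $\nu$ has length
$\ge u_F(\nu)$. Equality forces its letters to lie in $F$, and then the two
words coincide.
\end{proof}

We write $\|\nu\|$ for the length of the reduced word. Lemma \ref{word} will be
used constantly, often without reference. It shows that $P\cap N=V\cup\{0\}$,
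and that two distinct vertices are non-adjacent if and only if their sum lies in
$V\cup\{0\}$.

To recognize Fano polyhedra, let $V\subset N\setminus\{0\}$ be any finite set
whose convex hull has $0$ in its interior. Call $G\subset V$ {\bf tight} if it
consists of the points of $V$ on some facet $\{u=1\}$ of the hull. Call a subset
of $V$ {\bf reducible} if its sum is a sum of fewer elements of $V$.

\begin{lem}\label{rec}
{\rm (i)} A tight set has no reducible subset. If every tight set is part of a
basis, then $V$ is the vertex set of a Fano polyhedron.

{\rm (ii)} Let $\pm x\in V$ be primitive. Suppose that the elements of
$V\setminus\{\pm x\}$ are distinct modulo $\Z x$, except for at most one pair
$y,y+x$. Then a tight set $G$ is part of a basis if the image of
$G\setminus\{\pm x\}$ is part of a basis of $N/\Z x$.
\end{lem}

\begin{proof}
(i) The first claim follows by applying $u$. Under the hypothesis of the second
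the hull is a Fano polyhedron, so all its non-zero lattice points are vertices.

(ii) The set $G$ contains at most one of $x$, $-x$ and the pair $\{y,y+x\}$,
since these force $u(x)=1,-1,0$ respectively. In the last case replace $y+x$ by
$x$. The claim is then clear.
\end{proof}

In the lists below, $N$ is the abelian group generated by the named vectors with
the stated relations. In each list the origin is visibly an interior point of
the hull, and we do not repeat this.

\subsection{Neighbouring facets}

\begin{lem}\label{nb}
Let $F$ be a facet, let $e\in F$, and let $F'=(F\setminus\{e\})\cup\{e'\}$ be
the other facet containing $F\setminus\{e\}$. Take levels and coordinates with
respect to $F$.

{\rm (i)} The $e$-coordinate of $e'$ is $-1$.

{\rm (ii)} A vertex of level $0$ with negative $e$-coordinate equals $e'$.

{\rm (iii)} All coordinates of a vertex of level $0$ or $-1$ are $\ge-1$.
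\end{lem}

\begin{proof}
The bases $F$ and $F'$ lie on opposite sides of their common wall, which gives
(i). Let $v_e$ be the $e$-coordinate of $v$. Then
$u_{F'}(v)=u_F(v)-\lambda v_e$ with $\lambda=1-u_{F'}(e)\ge1$. If a vertex $v$
satisfies $v_e<u_F(v)\le0$, then $u_{F'}(v)>0$, so $v=e'$ and $v_e=-1$. This
gives (ii) and (iii).
\end{proof}

\begin{coro}\label{swap}
Let $x$, $y$ and $z=x+y$ be vertices. A facet containing $z$ contains exactly
one of $x,y$, and replacing that one by the other gives a facet. In particular
$z$ is adjacent to $x$ and to $y$.
\end{coro}

\begin{proof}
The levels of $x$ and $y$ add up to $1$, so they are $1$ and $0$ in some order.
Apply \ref{nb}(ii).
\end{proof}

\begin{coro}\label{line}
Let $\pm x\in V$ and $p\in V\setminus\{\pm x\}$. Write $\equiv$ for congruence
modulo $\Z x$.

{\rm (i)} At most two vertices are congruent to $p$. If there are two, they
differ by $\pm x$.

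{\rm (ii)} If $\nu\equiv lp$ with $l\ge1$, then the reduced word of $\nu$
consists of $l$ letters congruent to $p$ and of copies of $x$ or $-x$.

{\rm (iii)} If $q,q'\in V\setminus\{\pm x\}$ and $q+q'\equiv p$, then
$q+q'\in V$.
\end{coro}

\begin{proof}
All lattice points of $P$ on the line $p+\R x$ are vertices, which gives (i). If
$p$ is the only one, then $\{x,p\}$ and $\{p,-x\}$ are edges. If there are two,
$y$ and $z=y+x$, then $\{x,z\}$, $\{z,y\}$ and $\{y,-x\}$ are edges by
\ref{swap}. In both cases the cones over these edges cover $\R_{\ge0}p+\R x$,
which gives (ii). In (iii) the word $q+q'$ is not reduced, by (ii), and its
value is not $0$.
\end{proof}

\subsection{Non-adjacent vertices}

Let $\Gamma$ be the graph on $V$ which joins two vertices when they are
\emph{not} adjacent in $P$. Its edges are the {\bf non-edges} of $P$.

\begin{lem}\label{cas}
If $x,y,w,x+y,x+w$ are vertices and $y\ne w$, then $x+y+w=0$.
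\end{lem}

\begin{proof}
Put $z=x+y$ and $v=x+w$. The different words $z+w$ and $v+y$ have the same value
$r=x+y+w$, so $\|r\|\le1$. Suppose that $r$ is a vertex. Applying \ref{swap} to
both words, we find a facet containing $r,z,y$. The vertices $x=z-y$ and $v=r-y$
have level $0$ and negative $y$-coordinate. So $x=v$ by \ref{nb}(ii), which is
absurd.
\end{proof}

\begin{dfn}
A {\bf trapezoid} consists of four vertices $x,-x,y,z$ with $z=x+y$. Its
{\bf polygon} is $A=V\cap\{\pm x,\pm y,\pm z\}$. Its {\bf flip} is the renaming
$(x,y,z)\mapsto(-x,z,y)$.
\end{dfn}

\begin{prop}\label{comp}
The polygon of a trapezoid is a connected component of $\Gamma$. A vertex which
lies in two non-edges belongs to a trapezoid.
\end{prop}

\begin{proof}
The path $y,x,-x,z$ and the pairs of opposite vertices connect $A$ in $\Gamma$.
For each $p\in A$ there is $q\in A$ with $p+q\in A$. By \ref{cas}, any other
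vertex not adjacent to $p$ is $-p$ or $-p-q$, and so lies in $A$.

Let $\{p,q\}$ and $\{p,q'\}$ be different non-edges. We may assume $p+q\in V$.
If $q'=-p$, take $(x,y)=(p,q)$. Otherwise $-q=p+q'\in V$ by \ref{cas}, and we
take $(x,y)=(q,p)$.
\end{proof}

\subsection{Split polyhedra}

\begin{dfn}
We call $P$ {\bf split} if $V$ is a disjoint union of $n-d$ non-faces $Z_i$,
the {\bf blocks}.
\end{dfn}

A facet of a split polyhedron omits exactly one vertex of each block. Passing to
a neighbouring facet changes the omitted vertex in one block. Hence all such
sets are facets, and the blocks are exactly the primitive collections.

\begin{prop}\label{split}
The split Fano polyhedra are given by the following data: blocks
$Z_1,\dots,Z_r$ with $\#Z_i\ge2$ and $\sum(\#Z_i-1)=d$, and relations
$\sum_{v\in Z_i}v=t_i$. Here $t_i$ is any word of length $<\#Z_i$ in the letters
of $Z_1,\dots,Z_{i-1}$ which does not contain a whole block. Two such polyhedra
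are isomorphic if and only if their data agree after renaming blocks and
letters.
\end{prop}

\begin{proof}
Let $P$ be split. Suppose that $Z_1,\dots,Z_{i-1}$ have been found, and let $L$
be their span. Omitting one letter from each of them gives a basis of $L$. Its
union with any face contained in the remaining blocks is a face. Take a shortest
non-empty word in the remaining letters with value in $L$; one exists because
$0$ is interior. It cannot be reduced, so it contains a block $Z_i$. Replace
$Z_i$ by the reduced word $t_i$ of its sum and delete the letters of earlier
blocks. The result is shorter and has value in $L$, so it is empty. Thus $t_i$
uses only earlier letters.

Conversely, such relations are triangular. So omitting one letter from each
block gives a basis, and $0$ is interior. The blocks are reducible, and
\ref{rec}(i) applies. Finally, the data are intrinsic: they are the primitive
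collections and the reduced words of their sums.
\end{proof}

\section{Fano polyhedra of dimension $4$}

From now on $d=4$. The link of a vertex in the boundary of $P$ is a triangulated
$2$-sphere, and the link of an edge is a cycle.

\subsection{Split Fano $4$-polyhedra}

\begin{prop}\label{p42}
There are $42$ split Fano $4$-polyhedra.
\end{prop}

\begin{proof}
We count the data of \ref{split} by the sizes of the blocks. Blocks $X,Y,Z$ have
letters $x,x',\dots$, $y,y',\dots$, $z,z',\dots$ and words $t_X,t_Y,t_Z$.

Size $(5)$ gives one polyhedron. Sizes $(4,2)$ give $5$: either $t_Y=0$ and
$t_X\in\{0,y,2y,3y\}$, or $t_X=0$ and $t_Y=x$. Sizes $(3,3)$ give $4$: here
$t_X=0$ and $t_Y\in\{0,x,2x,x+x'\}$. Sizes $(3,2,2)$ give $4+9+3+3=19$:
\begin{center}
\begin{tabular}{|c|c|}\hline
$(t_Y,t_Z)$ & $t_X$\\ \hline
$(0,0)$ & $0,\ y,\ 2y,\ y+z$\\
$(0,y)$ & $0,\ y,\ y',\ z,\ 2y,\ 2y',\ 2z,\ y+z,\ y'+z$\\
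$(0,x)$ & $0,\ y,\ 2y$\\
$(x,x),\ (x,x'),\ (x,y)$ & $0$\\ \hline
\end{tabular}
\end{center}
For sizes $(2,2,2,2)$, let the parent of $Z_i$ be the block containing $t_i$,
if $t_i\ne0$. The data amount to a rooted forest on four nodes in which the
children of each node are divided into two unordered, possibly empty, groups.
The numbers of such trees with $1,2,3$ nodes are $1,1,3$. With $4$ nodes there
are $3+2+2=7$, according as the root has one, two or three children. The five
partitions of $4$ therefore give $7+3+1+1+1=13$ forests.
\end{proof}

\subsection{Fano $4$-polyhedra having a square facet}

\begin{dfn}
A facet $F=\{a_1,a_2,b_1,b_2\}$ is {\bf square} if, for some such labelling,
both $x=b_1+b_2-a_1-a_2$ and $-x$ are vertices.
\end{dfn}

\begin{lem}\label{dich}
Let $\pm x\in V$. A facet containing neither $x$ nor $-x$ is square or contains
a pair $y,y+x$.
\end{lem}

\begin{proof}
Both $x$ and $-x$ have level $0$. By \ref{nb}(iii), the coordinates of $x$ are a
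permutation of $(1,1,-1,-1)$ or of $(1,-1,0,0)$.
\end{proof}

\begin{prop}\label{p13}
There are $13$ Fano $4$-polyhedra having a square facet. Put $a_0=x$, and write
$a_I=\sum_{i\in I}a_i$ for $I\subset\{0,1,2\}$. The vertex sets are as follows.

{\rm (i)} $F\cup\{\pm x\}\cup\{-a_1-a_2+mx: m\in M\}$, where $M$ is $\{0\}$,
$\{1\}$, $\{-1,0\}$ or $\{0,1\}$.

{\rm (ii)} $F\cup\{a_0\}\cup\{-a_I:I\in\mathcal I\}$, where, with subsets
written as strings, $\mathcal I$ is one of
\begin{gather*}
\{0,1,2\},\quad\{0,1,02\},\quad\{0,01,02\},\quad\{0,01,012\},\\
\{0,1,01,2\},\quad\{0,1,01,02\},\quad\{0,1,01,012\}.
\end{gather*}

{\rm (iii)} $\{\pm x,\pm a_1,\pm a_2,\pm b_1,b_2\}$, with or without $-b_2$.
\end{prop}

Fix a square facet $F$. Levels refer to $F$, and $\equiv$ is congruence modulo
$\Z x$. We may exchange $a_1$ with $a_2$, or $b_1$ with $b_2$, or
$(a_1,a_2,x)$ with $(b_1,b_2,-x)$. By \ref{nb}(ii), the only vertices of level
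$0$ are $\pm x$, and replacing $a_1$ or $a_2$ by $x$ in $F$ gives a facet. So
the link of the edge $\{b_1,b_2\}$ is the triangle $a_1,a_2,x$. Let $U$ be the
set of vertices of negative level.

\begin{lem}\label{five}
Each $v\in U$ is congruent to $-a_1$, $-a_2$, $-b_1$, $-b_2$ or $-a_1-a_2$.
\end{lem}

\begin{proof}
Let $v$ be a counterexample of highest level. As $\{v,b_1,b_2\}$ is a non-face,
the reduced word $R$ of $v+b_1+b_2$ has length $\le2$. It does not contain $v$,
because $b_1+b_2$ is reduced.

Suppose that $R$ has length $2$. A facet containing its letters contains two of
$v,b_1,b_2$, and the third has level $0$ with respect to that facet. If the
third is some $b_j$, then \ref{nb}(ii) lets us replace $v$ by $b_j$. So the
letters of $R$ lie in a facet through $\{b_1,b_2\}$, hence in $F\cup\{x\}$.
Since $v$ has negative level, at most one of the two lies in $F$. But then
$v=R-b_1-b_2$ is not a counterexample.

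Thus $\|v+b_1+b_2\|\le1$, and by symmetry $\|v+a_1+a_2\|\le1$. Put
$y=v+a_1+a_2$. As $y\not\equiv0$, both $y$ and $y+x$ are vertices other than
$\pm x$. No two elements of $F$ are congruent, so $y\in U$. Its level is higher
than that of $v$, so the lemma holds for $y$. Hence $y+a_1+a_2\equiv e$ for some
$e\in F\cup\{0\}$, and $v+e\equiv2y$. The word $v+e$ has length $\le2$, so it is
the reduced word described in \ref{line}(ii). This gives $v\equiv y$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p13}]
Call a vertex congruent to $\nu$ a {\bf lift} of $\nu$, and call a lift of
$-a_1-a_2$ an {\bf apex}. We make three remarks.

(a) \emph{$U$ contains at most one congruent pair.} Two pairs $y,y+x$ and
$w,w+x$ would give $x+y+w=0$ by \ref{cas}, which the levels forbid.

(b) \emph{Lifts of $-a_i$ and $-b_j$ have the form $-a_i-\alpha x$ and
$-b_j+\beta x$ with $\alpha,\beta\in\{0,1\}$.} If $v+a_1=mx$, then $|m|\le1$.
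For $m=1$ we would have $v+b_1+b_2=a_2+2x$, a reduced word of length $3$. The
other cases follow by symmetry.

(c) \emph{$U$ contains an apex, or lifts of both $-a_i$, or lifts of both
$-b_j$.} Otherwise we may assume that $U$ consists of lifts of $-a_1$ and
$-b_1$. Then the sum of the $a_2$- and $b_2$-coordinates is $\ge0$ on $V$,
although $0$ is interior.

\medskip
{\sc Case 1.} \emph{$U$ consists of apexes $v=-a_1-a_2+mx$.} Here
$v+a_1+a_2=mx$ and $v+b_1+b_2=(m+1)x$, so $-2\le m\le1$. By \ref{line}(i), $m$
takes one value or two consecutive values. The third symmetry replaces $m$ by
$-1-m$. This gives (i).

\medskip
{\sc Case 2.} \emph{$U$ contains lifts of some $-a_i$ and some $-b_j$,} say of
$-a_1$ and $-b_1$. For an apex $v$, both $v+a_2$ and $v+b_2$ would be vertices
by \ref{line}(iii). Then \ref{cas} would give $v=-a_2-b_2$, which is false. So
there is no apex, and by (c) we may assume that $-a_2$ also has a lift. For any
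lifts of $-a_1$ and $-b_1$ we have
\[ (-a_1-\alpha x)+b_2=(-b_1+\beta x)+a_2+(1-\alpha-\beta)x. \]
The left side has level $0$ and is not in $\Z x$, so it is a reduced word. Hence
$\alpha+\beta\ne1$, that is, $\alpha=\beta$. The same holds for all $i,j$, so
all lifts in $U$ have the same coefficient. If it is $1$, then
\[ (-a_1-x)+(-a_2-x)+b_2=(-b_1+x)+2(-x), \]
and the right side is reduced because $-b_1\notin V$. This contradicts
\ref{word}. So the coefficient is $0$, which gives (iii).

\medskip
{\sc Case 3.} Up to symmetry, it remains to suppose that \emph{$-a_1$ has a lift
and no $-b_j$ has one.} For an apex $v$, the point $v+a_2$ is a lift of $-a_1$
by \ref{line}(iii). So by (b), $V$ has the form (ii) for some family
$\mathcal I\ni0$, with
\[ 12\in\mathcal I\Rightarrow1\in\mathcal I,\qquad
   012\in\mathcal I\Rightarrow01\in\mathcal I. \]
By (a), $\mathcal I$ contains at most one of the pairs $\{1,01\}$, $\{2,02\}$,
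$\{12,012\}$.

If there is no apex, then $\mathcal I$ meets $\{2,02\}$ by (c). Up to exchanging
$1$ and $2$, we get the five listed families without $012$.

If there is an apex and $-a_2$ has no lift, we get the two listed families with
$012$, or $\{0,1,12\}$, or $\{0,1,01,12\}$.

If there is an apex $v$ and $-a_2$ has a lift, then $v+a_1$ and $v+a_2$ are
vertices. By \ref{cas}, $v=-a_1-a_2$, so $1,2,12\in\mathcal I$. Lemma \ref{cas}
at the vertices $-a_1$ and $-a_2$ excludes $01$ and $02$. So
$\mathcal I=\{0,1,2,12\}$.

The relation $b_1+b_2=a_0+a_1+a_2$ is symmetric in the indices $0,1,2$.
Permuting them turns the three unlisted families into $\{0,1,02\}$,
$\{0,1,01,02\}$ and $\{0,1,01,2\}$.

\medskip
{\sc Existence.} Let $G$ be tight. In (iii), the vectors $x,a_1,a_2,-b_1,-b_2$
have sum $0$, and any four form a basis. The set $G$ contains no opposite pair.
It cannot contain all five vectors up to sign, since five odd numbers do not add
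up to $0$.

In (i) and (ii) we use \ref{rec}(ii). If $G\supset F$, then $G=F$. Any three
elements of $F$ give a basis of $N/\Z x$, so we may assume that $G$ contains
some $v\in U$. In every case $\{v,b_1,b_2\}$ is reducible, so $G$ contains at
most one $b_j$. The images of the other elements of $G\setminus\{\pm x\}$ lie in
$\Z a_1+\Z a_2$, and it suffices to see that they are part of a basis there. In
(i) they form a proper subset of $\{a_1,a_2,-a_1-a_2\}$. In (ii) they include at
most one of $\pm a_1$ and at most one of $a_2,-a_2,-a_1-a_2$. In both cases
anything more would give a reducible subset of $G$.

\medskip
{\sc Distinctness.} The number $n$ and the graph $\Gamma$ separate the six
corresponding rows of the table in Section 4. In (i) the numbers of triples of
vertices with sum $0$ are $1,0,2,1$. In the first line of (ii), the sums of the
three non-edges are
\[ (0,0,0),\quad(0,0,-a_0),\quad(0,-a_0,-a_0),\quad(0,-a_0,-a_0-a_1). \]
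In the second line, the sum of the isolated non-edge is $0$, a vertex having an
opposite, and a vertex having none, respectively.
\end{proof}

\subsection{Fano $4$-polyhedra having a trapezoid and no square facet}

Let $x,-x,y,z$ be a trapezoid with polygon $A$, and put $W=V\setminus A$. Every
vertex of $W$ is adjacent to $z$ by \ref{comp}. Apply \ref{swap} to $z=x+y$ and
to $y=(-x)+z$. It shows that $W$ is the vertex set of the link of $\{y,z\}$, a
cycle $w_1,\dots,w_k$, and that the facets meeting $\{y,z\}$ are
\begin{equation}\label{star}
\{x,z,w_i,w_{i+1}\},\qquad\{z,y,w_i,w_{i+1}\},\qquad\{y,-x,w_i,w_{i+1}\}.
\end{equation}
In this subsection $P$ has no square facet. By \ref{dich}, every facet then
contains $x$, or $-x$, or a pair $p,p+x$. Such a pair lies in $A$ by \ref{comp}.

\begin{prop}\label{p42b}
If $\#A\ge5$, then $P$ is one of the following $42$ pairwise non-isomorphic Fano
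polyhedra. Here $A$ is the pentagon $\{\pm x,\pm y,z\}$ or the hexagon, and the
parameters are taken up to automorphisms of $A$.

{\rm (i)} $k=3$ and $w_1+w_2+w_3=t$, where $t$ is a sum of at most two elements
of $A$.

{\rm (ii)} $k=4$, $w_1+w_3=s$ and $w_2+w_4=t$. Either $s,t\in A\cup\{0\}$, in
either order, or $s\in A\cup\{0\}$ and $t=w_1$.

{\rm (iii)} $W$ is also a pentagon or hexagon of this form, in a complementary
sublattice.
\end{prop}

\begin{proof}
After a flip, $-y\in V$. So every facet also contains $y$, or $-y$, or a pair
from $A$. Hence every facet contains two elements of $A$, and they form a side
of $A$. The two facets through a triangle $\{p,w,w'\}$ with $p\in A$ and
$w,w'\in W$ therefore contain the two sides at $p$. Moving around $A$ to the
side $\{y,z\}$, we see that the facets are exactly the unions of a side of $A$
and a side of the cycle $W$.

For $k=3$, Lemma \ref{nb}(i) applied to $\{y,z,w_1,w_2\}$ shows that
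$t=w_1+w_2+w_3$ lies in the plane of $A$. As $W$ is a non-face, $\|t\|\le2$.

For $k=4$, the sums $s$ and $t$ lie in $V\cup\{0\}$. They do not both lie in
$W$: we could then assume $s=w_2$ and $t=w_1$, so that $w_3+w_4=0$. This gives
(ii).

For $k\ge5$, the set $W$ is a component of $\Gamma$ in which non-edges meet.
Proposition \ref{comp} gives (iii).

Conversely, in each listed set a tight subset lies in the union of a side of $A$
and a side of $W$, by \ref{rec}(i), and this union is a basis. In (i) and (ii),
$A$ is the only component of $\Gamma$ with more than two vertices. So the
parameters are invariants, up to the stated equivalence.

The only non-trivial automorphism of the pentagon exchanges $x$ and $y$. In (i)
it fixes $4$ of the $16$ points $t$, namely $0,z,2z,-z$, so there are $10$
orbits. In (ii) it fixes $5$ of the $21$ unordered pairs, which gives $13$
orbits, and $t=w_1$ gives $4$ more. For the hexagon, (i) has the $4$ orbits of
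$0,x,2x,x+z$. In (ii) there are $2$ orbits of pairs containing $0$, there are
$4$ orbits of pairs of vertices, and $t=w_1$ gives $2$ more. With the $3$ cases
of (iii), the total is $10+17+4+8+3=42$.
\end{proof}

\begin{prop}\label{p19}
If the polygon of every trapezoid has four elements, then $P$ is one of the
following $19$ pairwise non-isomorphic Fano polyhedra.

{\rm (i)} $k=3$ and $y+w_1+w_2+w_3=mx$ with $m\in\{0,1,2\}$.

{\rm (ii)} $k=4$, $y+w_1+w_3=t$ and $w_2+w_4=s$. Either $t\in\{0,x\}$ and
$s\in\{0,\pm x,y,z,w_1\}$, or $t=w_2$ and $s\in\{0,\pm x\}$.

{\rm (iii)} $k=5$, and $W$ consists of a trapezoid $x',-x',y',z'$ and the vertex
$-y-y'$.
\end{prop}

\begin{proof}
The facets not listed in (\ref{star}) come in pairs $T\cup\{x\}$, $T\cup\{-x\}$
with $T\subset W$. Since the link of $x$ is a sphere, the triangles $T$
triangulate the $k$-gon $W$ by diagonals. The non-edges in $W$ are the unused
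diagonals.

Let $k=3$. Lemma \ref{nb}(i) applied to $\{x,z,w_1,w_2\}$ shows that $w_3$ has
coordinate $-1$ at $z$, $w_1$ and $w_2$. So $y+\sum w_i=mx$ and
$z+\sum w_i=(m+1)x$. The flip replaces $m$ by $-1-m$, so we may assume $m\ge0$.
Then $m+1\le3$.

Let $k=4$, with $\{w_1,w_3\}$ an edge. Then $s=w_2+w_4\in V\cup\{0\}$. Up to
exchanging $w_1$ and $w_3$, this leaves the six listed values. The reduced word
of $t=y+w_1+w_3$ has length $\le2$. It contains none of $y,w_1,w_3$, because any
two of these form an edge. It does not contain $z$, because $w_1+w_3$ would then
equal $x$ plus at most one letter. Up to exchanging $w_2$ and $w_4$ and a flip,
it is therefore $mx+lw_2$ with $m,l\ge0$. Now $z+w_1+w_3=(m+1)x+lw_2$ gives
$m+l\le1$. Suppose that $t=w_2$. Then $y+w_1+w_3+w_4=s$, and the values
$s=y,z,w_1$ would give
\[ w_1+w_3+w_4=0,\qquad w_1+w_3+w_4=x,\qquad y+w_3+w_4=0. \]
These are impossible because the left sides are reduced.

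Let $k\ge5$. Some vertex of the triangulated $k$-gon lies on no used diagonal,
and hence in $k-3\ge2$ non-edges. By \ref{comp} its component in $\Gamma$ is a
trapezoid, and so is a path. Hence $k=5$. Both used diagonals start at one
vertex $w=w_5$, and comparing non-edges gives
$(w_1,w_2,w_3,w_4)=(x',z',y',-x')$. Replacing $z$ or $z'$ by $w$ in the facet
$\{x,z,x',z'\}$ gives a facet. By \ref{nb}(i), $w+y+y'=mx+m'x'$, and after flips
$m,m'\ge0$. Since $w+z+z'=(m+1)x+(m'+1)x'$, we get $m=m'=0$.

Conversely, in (i) and (ii) the relations modulo $x$ are triangular, as in
\ref{split}. The blocks are $\{y,w_1,w_2,w_3\}$ in (i), and $\{y,w_1,w_3\}$,
$\{w_2,w_4\}$ in (ii). They are reducible in $V$, also with $z$ in place of $y$.
So \ref{rec}(ii) applies. In (iii) a tight set misses one of $\{y,z\}$,
$\{y',z'\}$, $\{w\}$, and the proof of \ref{rec}(ii) applies to $x$ and $x'$ at
once. In (i) and (ii) the graph $\Gamma$ determines $A$, and in (ii) also
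$\{w_2,w_4\}$. The condition $m\ge0$ fixes the flip. So the parameters are
invariants, and the total is $3+15+1=19$.
\end{proof}

\subsection{Fano $4$-polyhedra having neither a trapezoid nor a square facet}

In this subsection $P$ is not split and has neither a trapezoid nor a square
facet. By \ref{comp}, \emph{the non-edges are pairwise disjoint}.

\begin{prop}\label{p8}
The polyhedron $P$ is one of the following $8$ pairwise non-isomorphic Fano
polyhedra. It has vertices $x_0,x_1,x_2,y_0,y_1,y_2$ with
\[ x_0+x_1+x_2=0,\qquad y_0+y_1+y_2=t, \]
and its further vertices are

{\rm (i)} $y_0+x_0$, where $t\in\{0,x_0,-x_0,x_1\}$; or

{\rm (ii)} $y_0+x_0$ and $y_1+x_1$, where $t\in\{0,x_2\}$; or

{\rm (iii)} $y_0+x_0$, $y_1+x_1$ and $y_2+x_2$, where $t=0$; or

{\rm (iv)} $y_0+x_0$ and $y_0+x_0+x_1$, where $t=0$.
\end{prop}

Take a shortest non-empty word with value $0$. It is not reduced, but by
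minimality all its proper subwords are. So its letters are distinct and form a
primitive collection $Z$. The cones over the proper subsets of $Z$ cover its
span $L$. Hence reduced words of points of $L$ use only letters from $Z$, and
$V\cap L=Z$. Put $W=V\setminus Z$.

\begin{lem}\label{girth}
$\#Z=3$.
\end{lem}

\begin{proof}
We show that $P$ would be split in the other cases. If $\#Z=5$, then $V=Z$. If
$\#Z=4$, then vertices on opposite sides of the hyperplane $L$ are non-adjacent.
So there is one on each side, and $W$ is a non-edge.

If $Z=\{\pm x\}$, then every facet contains $x$ or $-x$ by \ref{dich}. So the
faces contained in $W$ form the link of $x$. This sphere has $k=\#W$ vertices
and $3k-6$ edges, and hence $(k-3)(k-4)/2$ non-edges. They are disjoint, so
$k\le6$. The sphere is then the boundary of a tetrahedron, a triangular
bipyramid or an octahedron, and $W$ is a disjoint union of $k-3$ non-faces.
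\end{proof}

Write $Z=\{x_0,x_1,x_2\}$. Denote images in the lattice
$\bar N=N/(\Z x_0+\Z x_1)\cong\Z^2$ by a bar.

\begin{lem}\label{pairs}
For distinct $v,w\in W$, either $v-w\in\pm Z$, or $v+w\in Z$, or
$\bar v,\bar w$ is a basis of $\bar N$.
\end{lem}

\begin{proof}
First let $v,w$ lie in a facet $F$. We show that the first or the third
alternative holds. After renumbering, the levels of $x_0,x_1,x_2$ are
$(1,1,-2)$, $(1,0,-1)$ or $(0,0,0)$. In the first case $F=\{x_0,x_1,v,w\}$ and
we are done.

In the second case $F=\{x_0,e_1,e_2,e_3\}$. Apply \ref{nb}(iii) to $x_1$ and to
$x_2=-x_0-x_1$. The $x_0$-coordinate of $x_1$ is $0$ or $-1$, and the others lie
in $\{0,\pm1\}$. Also $x_0+x_1$ is not a vertex. After renumbering,
$x_1=e_1-e_2$ or $x_0+x_1=e_1+e_2-e_3$. In both cases the claim holds for any
two of the $e_i$.

In the third case, \ref{nb} shows that each coordinate takes on $x_0,x_1,x_2$
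the values $0,0,0$ or a permutation of $1,-1,0$. So there are at most four
entries $-1$ in all. Hence two of the $x_i$, say $x_0$ and $x_1$, are
differences of elements of $F$. The projection therefore identifies the elements
of $F$ in two classes, and these form a basis of $\bar N$. If the two
differences share an element, it occurs in them with opposite signs. So elements
of one class differ by $\pm x_0$, $\pm x_1$ or $\pm(x_0+x_1)$.

Now let $v,w$ be non-adjacent. By \ref{girth}, $p=v+w$ is a vertex. If
$p\notin Z$, apply the first part to $p$ and $v$, which are adjacent by
\ref{swap}. As $p-v\notin L$, their images form a basis, and so do
$\bar v,\bar w$.
\end{proof}

Thus any two elements of $\bar W$ are opposite or form a basis. It follows that
$\bar W$ lies in a hexagon $\{\pm e,\pm f,\pm(e+f)\}$. Vertices with opposite
images have their sum in $Z$, and so form a non-edge. Hence \emph{opposite
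elements of $\bar W$ have only one preimage each}.

\begin{lem}\label{triangle}
One can choose $Z$ so that $\bar W$ consists of three vectors with sum $0$.
\end{lem}

\begin{proof}
Suppose that the given $Z$ does not have this property. If $\bar W$ consisted of
two opposite pairs, $P$ would be split. Since $\bar W$ spans the plane
positively, there are therefore $p,p',q_1,q_2\in W$ with
\[ \bar p+\bar q_1+\bar q_2=0,\qquad \bar p'=-\bar p. \]
Say $p+p'=x_0$. If $q_1,q_2$ could not be chosen adjacent, disjointness of the
non-edges would force $W=\{p,p',q_1,q_2\}$, and $P$ would be split. So let
$q_1+q_2$ be reduced. It equals $p'+B$ for a reduced word $B$ in $Z$, and the
word $p'+B$ is not reduced. As $p'$ is adjacent to every $x_i$, some triple
$\{p',x_i,x_j\}$ is a non-face.

The reduced word of $p'+x_i+x_j$ has length $\le2$ and image $-\bar p$. It does
not contain $p'$, the only preimage of $-\bar p$. So it consists of preimages of
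$\bar q_1$ and $\bar q_2$, which we now call $q_1$ and $q_2$. Adding $p$ gives
$p+q_1+q_2=x_0+x_i+x_j$. The right side cannot be reduced, so $\{i,j\}=\{1,2\}$
and
\begin{equation}\label{new}
p'+x_1+x_2=q_1+q_2,\qquad p+q_1+q_2=0.
\end{equation}

We claim that $Z'=\{p,q_1,q_2\}$ has the required property. Lemma \ref{pairs}
and the remarks after it apply to $Z'$. The images of $x_0,x_1,x_2$ modulo $Z'$
have sum $0$, so any further image is opposite to that of some $x_i$. Then
$v+x_i\in Z'$ for a vertex $v$. Here $i\ne0$, because $x_0$ and $p'$ have the
same image modulo $Z'$. Also $v+x_i\ne p$, because $p$ is the only preimage of
$\bar p$. So we may assume $v+x_1=q_1$. Then (\ref{new}) gives
$p'+x_2=v+q_2$, which is impossible since $p'+x_2$ is reduced.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p8}]
Choose $Z$ as in \ref{triangle}, and let $Y_0,Y_1,Y_2$ be the fibres of
$W\to\bar W$. By \ref{pairs}, any two vertices in one fibre have the form
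$y,y+x_i$. Then $\{y,x_i\}$ is a non-edge, so each $x_i$ occurs for at most one
such pair. The fibre sizes $(1,1,1)$ would make $P$ split. So the sizes are
$(2,1,1)$, $(2,2,1)$, $(2,2,2)$ or $(3,1,1)$. After renumbering, the vertices
are as in (i)--(iv), with $t\in L$ still to be found.

Call a triple with one vertex in each $Y_j$ a transversal. Its sum lies in $L$,
so by \ref{word} it lies in
\[ D=\{\nu\in L\cap N:\|\nu\|\le2\}=\{0\}\cup\{x_i,-x_i,2x_i: i=0,1,2\}. \]
Both $\nu$ and $\nu+x_i$ lie in $D$ if and only if
$\nu\in\{0,-x_i,x_0,x_1,x_2\}$. In (i) this gives the four values of $t$, up to
exchanging $x_1$ and $x_2$. In (ii) it gives $t\in\{0,x_0,x_1,x_2\}$, and
$t+x_0+x_1\in D$ leaves $0$ and $x_2$. In (iii) this argument, applied to each
pair of indices, leaves $t=0$. In (iv) we get $t\in\{0,-x_0,x_2\}$. So one of
the three transversals has sum $0$, and a cyclic renumbering of $Z$ makes $t=0$.

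Conversely, in all eight sets every transversal is reducible. So a tight set
$G\subset\{u=1\}$ meets at most two fibres. In each fibre that it meets, keep
one element of $G$ and replace the others by their differences with it. The kept
elements map to part of a basis of $\bar N$. The remaining vectors are, up to
sign, distinct elements of $Z$: those of $G\cap Z$, with $u=1$, and at most two
differences, with $u=0$. They do not exhaust $Z$, since $u$ sums to $0$ on $Z$.
So $G$ is part of a basis.

The numbers of vertices and of non-edges separate (i)--(iv). A triple with sum
$0$ is $Z$ or a transversal. In (i) with $t\in\{x_0,x_1\}$, the only such triple
is $Z$, and the only non-edge then determines $x_0$, $y_0$ and $t$. For
$t\in\{0,-x_0\}$ there are two such triples, and the sum of the non-edge lies in
one of them only for $t=-x_0$. In (ii) the sum of a non-edge lies in such a
triple only for $t=x_2$.
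\end{proof}

\begin{theo}
Up to isomorphism there are $124$ Fano $4$-polyhedra, and hence $124$ smooth
toric Fano $4$-folds. They are distributed as follows by the number $n$ of
vertices.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$n$ & $5$ & $6$ & $7$ & $8$ & $9$ & $10$ & $11$ & $12$\\ \hline
polyhedra & $1$ & $9$ & $28$ & $47$ & $27$ & $10$ & $1$ & $1$\\ \hline
\end{tabular}
\end{center}
\end{theo}

\begin{proof}
Every Fano $4$-polyhedron occurs in one of the four lists of \S\S3.1--3.4. They
consist of $42$, $13$, $61$ and $8$ pairwise non-isomorphic Fano polyhedra. It
remains to see that the lists are disjoint.

No member of the last three is split, since each has two primitive collections
which meet. These are $\{x,-x\}$ and $\{x,a_1,a_2\}$ in \S3.2, $\{x,-x\}$ and
$\{x,y\}$ in \S3.3, and $Z$ and $\{x_0,y_0\}$ in \S3.4. The members of the
fourth list have no opposite vertices, unlike those of the second and third.
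Finally, $n$ and $\Gamma$ separate the second list from the third, as the table
in Section 4 shows. Adding up its rows gives the stated numbers.
\end{proof}

\section{Table of the $124$ polyhedra}

The third column gives the sizes of the components of $\Gamma$ with more than
one vertex. They are read off from the vertex sets, since $\{v,w\}$ is a
non-edge exactly when $v+w\in V\cup\{0\}$. The Picard number of the variety is
$n-4$. The last column gives the names or numbers used in \cite{B3} and plays no
part in the proof.

\begin{center}
\begin{tabular}{|l|c|c|c|l|}\hline
Proposition & $n$ & $\Gamma$ & polyhedra & in \cite{B3}\\ \hline
\ref{p42} & 5 & -- & 1 & $\PP^4$\\
 & 6 & 2 & 5 & $B$\\
 & 6 & -- & 4 & $C$\\
 & 7 & 2, 2 & 19 & $D$\\
 & 8 & 2, 2, 2, 2 & 13 & $L$\\ \hline
\ref{p13}(i) & 7 & 2 & 2 & $G_1,G_3$\\
 & 8 & 4 & 2 & $J$\\
\ref{p13}(ii) & 8 & 2, 2, 2 & 4 & $M_1,\dots,M_4$\\
 & 9 & 5, 2 & 3 & $R$\\
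\ref{p13}(iii) & 9 & 2, 2, 2, 2 & 1 & no.\ 117\\
 & 10 & 2, 2, 2, 2, 2 & 1 & no.\ 118\\ \hline
\ref{p42b}(i) & 8 & 5 & 10 & $H$\\
 & 9 & 6 & 4 & $K$\\
\ref{p42b}(ii) & 9 & 5, 2, 2 & 17 & $Q$\\
 & 10 & 6, 2, 2 & 8 & $U$\\
\ref{p42b}(iii) & 10 & 5, 5 & 1 & $S_2\times S_2$\\
 & 11 & 5, 6 & 1 & $S_2\times S_3$\\
 & 12 & 6, 6 & 1 & $S_3\times S_3$\\
\ref{p19}(i) & 7 & 4 & 3 & $E$\\
\ref{p19}(ii) & 8 & 4, 2 & 15 & $I$\\
\ref{p19}(iii) & 9 & 4, 4 & 1 & no.\ 108\\ \hline
\ref{p8}(i) & 7 & 2 & 4 & $G_2,G_4,G_5,G_6$\\
\ref{p8}(ii) & 8 & 2, 2 & 2 & $Z$\\
\ref{p8}(iii) & 9 & 2, 2, 2 & 1 & absent; Sato's variety \cite{S}\\
\ref{p8}(iv) & 8 & 2, 2, 2 & 1 & $M_5$\\ \hline
\end{tabular}
\end{center}

\end{document}
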